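\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\de}{d}
\DeclareMathOperator{\m}{m}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\title[Stability of variable curvature bounds]{On the stability of metric measure spaces with variable curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ketterer's theorem that the curvature-dimension condition $CD(k,N)$, for a lower semi-continuous function $k$, passes to measured Gromov-Hausdorff limits. Each transport geodesic is labelled with the densities at its two endpoints. The distorted side of the curvature-dimension inequality then becomes the integral of a non-negative lower semi-continuous function on a compact space, and the theorem follows by taking one weak limit.
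\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The synthetic lower Ricci curvature bounds of Lott, Sturm and Villani \cite{LV09,Stu06a,Stu06b} owe much of their usefulness to the fact that they survive measured Gromov-Hausdorff limits. Sturm \cite{Stu14} extended the dimension-free theory to bounds that vary from point to point. Ketterer \cite{Ket15} introduced the finite dimensional condition $CD(k,N)$ for a lower semi-continuous function $k$ and established its basic properties. The subject of this article is his stability theorem \cite[Theorem 6.9]{Ket15}: if compact spaces $X_i$ satisfy $CD(k_i,N_i)$ and converge to $X$, and if $\liminf k_i\geq k$ and $\limsup N_i\leq N$, then $X$ satisfies $CD(k,N)$.

The condition bounds the R\'enyi entropy of an interpolating measure from above by
\begin{align}\label{intro}
-\int\Big[\tau^{(1-t)}_{k,N}(\gamma^-)\,\varrho_0(\gamma_0)^{-\frac1N}+\tau^{(t)}_{k,N}(\gamma)\,\varrho_1(\gamma_1)^{-\frac1N}\Big]d\Pi(\gamma),
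\end{align}
where $\Pi$ is an optimal plan on geodesics and $\varrho_0,\varrho_1$ are the densities of its endpoint marginals. The entropy is lower semi-continuous, so the whole difficulty lies in \eqref{intro}. There the plan converges only weakly, the densities are merely measurable and change with the space, and the distortion coefficients $\tau$ may be infinite.

For constant $k$, Sturm \cite{Stu06b} truncates the densities and moves measures and couplings between the spaces by Markov kernels. Lott and Villani \cite{LV07} work with continuous densities. In Villani's book general densities are reached through regularizing kernels and a separate approximation theorem for the distorted functional \cite[Theorems 29.20 and 29.24]{Vil09}, and this is still the argument used for the curvature-dimension inequality in \cite{ANRV26}. For variable $k$ the coefficients depend on the entire geodesic. Ketterer therefore supplements Sturm's scheme by a measurable transfer of geodesics in $X_i$ to almost geodesics in $X$, estimates the resulting errors, and removes the truncations in further limits. Related stability theorems for variable bounds are in \cite[Theorem 3.12]{Stu14} and \cite{BM23}.

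Our approach is to treat the numbers $r_0=\varrho_0(\gamma_0)$ and $r_1=\varrho_1(\gamma_1)$ as independent variables. The proof then consists of three observations.
\begin{itemize}
\item The integrand in \eqref{intro} is a non-negative lower semi-continuous function of $(\gamma,r_0,r_1)$, and these triples range over a compact space. Hence its integral can only drop under weak limits.
\item The endpoint densities on $X_i$ can be chosen so that the law of $(\gamma_j,r_j)$ converges to a measure on the graph of $\varrho_j$ (Lemma \ref{recovery}). This law is a marginal and does not depend on the plan. So every limit of the labelled plans carries the correct labels.
\item The limit interpolation is absolutely continuous, as one sees by sending the dimension parameter to infinity in the limit inequality.
\end{itemize}
No plan or curve is moved from one space to another, and neither the densities nor the coefficients in \eqref{intro} are truncated. We need no Markov kernels, no measurable selections and no geometric consequences of the curvature bound.

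The tools themselves are known. Working inside one ambient space is the extrinsic point of view of \cite{GMS15}, and building endpoint measures from continuous functions follows \cite{LV09}. Describing the convergence of functions by measures on their graphs is the idea of Young measures; for varying reference measures see \cite[Section 5.4]{AGS08} and \cite{GTS16}. Lemma \ref{entropy} is standard (see \cite[Appendix B]{LV09}), and Lemma \ref{sturm} is a form of Sturm's comparison theorem that also appears in \cite[Section 3]{Ket15}. We include their proofs. What is new, to our knowledge, is the use of labelled plans to pass to the limit in \eqref{intro}.

Section 2 fixes the notation and recalls the R\'enyi entropy. Section 3 treats the distortion coefficients, and section 4 states the condition $CD(k,N)$. The stability theorem is proved in section 5.

\section{Preliminaries}

A metric measure space is a complete separable metric space with a non-zero, locally finite Borel measure. All spaces below are compact, so all measures are finite. Densities are finite Borel functions, and $0\cdot\infty=0$.

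Let $(Y,\de)$ be a compact metric space. We write $\cG(Y)$ for the set of curves $\gamma:[0,1]\to Y$ with $\de(\gamma_s,\gamma_t)=|s-t|\,|\dot\gamma|$, where $|\dot\gamma|=\de(\gamma_0,\gamma_1)$, equipped with the uniform distance. We put $e_t(\gamma)=\gamma_t$ and $\gamma^-_t=\gamma_{1-t}$. The Borel probability measures $\cP(Y)$ carry the $L^2$-Wasserstein distance $\de_W$. A measure $\Pi\in\cP(\cG(Y))$ is a \emph{dynamical optimal coupling} of $\nu_0$ and $\nu_1$ if $(e_j)_\star\Pi=\nu_j$ for $j=0,1$ and $\int|\dot\gamma|^2d\Pi=\de_W(\nu_0,\nu_1)^2$. We use the following textbook facts.
\begin{itemize}
\item $\cG(Y)$ is compact, by the Arzel\`a-Ascoli theorem.
\item $\cP(Y)$ is compact and $\de_W$ metrizes weak convergence \cite[Chapter 6]{Vil09}. If $Y'\subset Y$ is closed, then $\cP(Y')\subset\cP(Y)$ isometrically.
\item (Portmanteau theorem.) If $\nu_i\to\nu$ weakly and $F:Y\to[0,\infty]$ is lower semi-continuous, then $\int Fd\nu\leq\liminf\int Fd\nu_i$.
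\end{itemize}
Sums and products of $[0,\infty]$-valued lower semi-continuous functions are again lower semi-continuous.

\begin{definition}
Let $\m$ be a finite measure on $Y$, and let $\nu\in\cP(Y)$ have the Lebesgue decomposition $\nu=\varrho\m+\nu^s$. For $N\geq1$ the \emph{R\'enyi entropy} of $\nu$ is
\begin{align*}
S_N(\nu|\m)=-\int_{\{\varrho>0\}}\varrho^{1-\frac1N}d\m.
\end{align*}
\end{definition}

The integrand is at most $1+\varrho$. Hence $S_N(\nu|\m)$ is finite and continuous in $N\in[1,\infty)$, and it tends to $-\int\varrho\,d\m$ as $N\to\infty$.

\begin{lemma}\label{entropy}
Let $N>1$. If $\nu_i\to\nu$ and $\m_i\to\m$ weakly on $Y$, then $S_N(\nu|\m)\leq\liminf S_N(\nu_i|\m_i)$.
\end{lemma}

\begin{proof}
Put $\alpha=1/N$. It suffices to show that $-S_N(\nu|\m)$ is the infimum of
\begin{align*}
J(\phi)=(1-\alpha)\int\phi^{-\alpha}d\nu+\alpha\int\phi^{1-\alpha}d\m
\end{align*}
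over all continuous $\phi>0$, since each $J(\phi)$ is weakly continuous in $(\nu,\m)$. The inequality of arithmetic and geometric means gives $\varrho^{1-\alpha}\leq(1-\alpha)\varrho\phi^{-\alpha}+\alpha\phi^{1-\alpha}$, so $-S_N(\nu|\m)\leq J(\phi)$. Conversely, let $\phi_n=n$ on an $\m$-null set that carries $\nu^s$, and let $\phi_n=(\varrho\vee\frac1n)\wedge n$ elsewhere. Then $J(\phi_n)\to-S_N(\nu|\m)$ by dominated convergence, with majorant $1+\varrho$. Finally, each $\phi_n$ is a $(\nu+\m)$-a.e.\ limit of continuous functions with values in $[\frac1n,n]$.
\end{proof}

\section{Distortion coefficients}

For $\kappa\in C([0,1])$ let $\frs_\kappa$ be the solution of $u''+\kappa u=0$ with $u(0)=0$ and $u'(0)=1$. For $t\in[0,1]$ set
\begin{align*}
\sigma^{(t)}_\kappa=\begin{cases}\frs_\kappa(t)/\frs_\kappa(1)&\text{if }\frs_\kappa>0\text{ on }(0,1],\\ \infty&\text{otherwise.}\end{cases}
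\end{align*}

\begin{lemma}\label{sturm}
For $t\in(0,1)$ the map $\kappa\mapsto\sigma^{(t)}_\kappa$ is non-decreasing, and it is lower semi-continuous with respect to uniform convergence.
\end{lemma}

\begin{proof}
Let $\kappa\leq\lambda$, $u=\frs_\kappa$ and $v=\frs_\lambda$. We may assume $v>0$ on $(0,1]$. Since $(u'v-uv')'=(\lambda-\kappa)uv$, the quotient $u/v$ is non-decreasing as long as $u\geq0$, and it starts from $1$. So $u$ has no first zero in $(0,1]$, and $u(t)/v(t)\leq u(1)/v(1)$. This says that $\sigma^{(t)}_\kappa\leq\sigma^{(t)}_\lambda$.

Now let $\kappa_n\to\kappa$ with $\sigma^{(t)}_{\kappa_n}\leq C<\infty$. Then $\frs_{\kappa_n}\to\frs_\kappa$ uniformly, so $\frs_\kappa\geq0$ and $\frs_\kappa(t)\leq C\frs_\kappa(1)$. A zero of $\frs_\kappa$ in $(0,1)$ would be a double zero and would force $\frs_\kappa\equiv0$. Hence $\frs_\kappa>0$ on $(0,1)$, then also $\frs_\kappa(1)>0$, and $\sigma^{(t)}_\kappa\leq C$.
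\end{proof}

\begin{definition}[\cite{Ket15}]\label{tau}
Let $Y$ be compact, $\gamma\in\cG(Y)$ and $N>1$. For continuous $k:Y\to\R$ put
\begin{align*}
\tau^{(t)}_{k,N}(\gamma)=t^{\frac1N}\big[\sigma^{(t)}_\kappa\big]^{1-\frac1N},\qquad\text{where }\ \kappa=\frac{|\dot\gamma|^2}{N-1}\,k\circ\gamma.
\end{align*}
For lower semi-continuous $k:Y\to\R$ put $\tau^{(t)}_{k,N}=\sup_n\tau^{(t)}_{k_n,N}$, where
\begin{align}\label{yosida}
k_n(x)=\min_{y\in Y}\{k(y)+n\de(x,y)\}.
\end{align}
Finally, $\tau^{(t)}_{k,1}(\gamma)=\infty$ if $\gamma$ is non-constant and meets $\{k>0\}$, and $\tau^{(t)}_{k,1}(\gamma)=t$ otherwise.
\end{definition}

The functions $k_n$ are Lipschitz and increase to $k$. For continuous $k$ they converge uniformly, so the two definitions agree by Lemma \ref{sturm}. In the notation of \cite{Ket15}, $\tau^{(t)}_{k,N}(\gamma)$ is $\tau^{(t)}_{k_\gamma,N}(|\dot\gamma|)$.

\begin{remark}
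For $N=1$ only the cases $k>0$ and $k\leq0$ are spelled out in \cite{Ket15}, and our coefficient is at least as large as the one given there. The proof of Theorem \ref{stability} uses the curvature assumption only with exponents greater than $1$. Therefore it covers both conventions.
\end{remark}

\begin{lemma}\label{coeff}
Let $k:Y\to\R$ be lower semi-continuous and $t\in(0,1)$.
\begin{itemize}
\item[(i)] $\tau^{(t)}_{k,N}(\gamma)$ is non-decreasing in $k$ and lower semi-continuous in $(\gamma,N)\in\cG(Y)\times(1,\infty)$.
\item[(ii)] If $N>1$, then $\tau^{(t)}_{k_n-1/n,N}\uparrow\tau^{(t)}_{k,N}$ as $n\to\infty$.
\item[(iii)] For every $N\geq1$ and $\gamma\in\cG(Y)$,
\begin{align*}
\liminf_{N'\downarrow N}\tau^{(t)}_{k,N'}(\gamma)\geq\tau^{(t)}_{k,N}(\gamma)\qquad\text{and}\qquad\liminf_{N'\to\infty}\tau^{(t)}_{k,N'}(\gamma)\geq t.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
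(i) For continuous $k$ the function $\kappa$ depends continuously on $(\gamma,N)$, and Lemma \ref{sturm} applies. Both properties pass to the supremum over $n$.

(ii) The sequence is non-decreasing and bounded by $\tau^{(t)}_{k,N}$. For each $l$ its limit is at least $\lim_n\tau^{(t)}_{k_l-1/n,N}$, which equals $\tau^{(t)}_{k_l,N}$ by Lemma \ref{sturm}.

(iii) For $N>1$ the first inequality follows from (i). Choose $C>0$ with $k\geq-C$. For $a>0$ we have $\sigma^{(t)}_{-a^2}=\sinh(ta)/\sinh a\geq te^{-a}$, so by monotonicity
\begin{align*}
\tau^{(t)}_{k,N'}(\gamma)\geq t\exp\Big(-|\dot\gamma|\sqrt{C(N'-1)}\,/N'\Big).
\end{align*}
The right hand side tends to $t$ both for $N'\to\infty$ and for $N'\downarrow1$. Only the case $\tau^{(t)}_{k,1}(\gamma)=\infty$ remains. Then $|\dot\gamma|^2k_n\circ\gamma\geq c>0$ on some non-degenerate interval $I\subset[0,1]$, for some $n$. As soon as $c/(N'-1)>(\pi/|I|)^2$, Sturm's comparison theorem gives the corresponding $\frs_\kappa$ a zero in the interior of $I$, and so $\tau^{(t)}_{k,N'}(\gamma)=\infty$.
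\end{proof}

\section{Curvature-dimension condition}

Let $(X,\de,\m)$ be a compact metric measure space and $k:X\to\R$ lower semi-continuous. If $\Pi\in\cP(\cG(X))$ satisfies $(e_j)_\star\Pi=\varrho_j\m$ for $j=0,1$, we denote the quantity \eqref{intro} by $T^{(t)}_{k,N}(\Pi|\m)$. Note that $0<\varrho_j(\gamma_j)<\infty$ for $\Pi$-a.e.\ $\gamma$.

\begin{definition}[\cite{Ket15}]\label{cd}
Let $N\geq1$. The space satisfies $CD(k,N)$ if any two absolutely continuous $\nu_0,\nu_1\in\cP(X)$ are joined by a dynamical optimal coupling $\Pi$ and by a $\de_W$-geodesic $(\nu_t)_{t\in[0,1]}$ of absolutely continuous measures such that
\begin{align}\label{CD}
S_{N'}(\nu_t|\m)\leq T^{(t)}_{k,N'}(\Pi|\m)
\end{align}
for all $t\in[0,1]$ and all $N'\geq N$.
\end{definition}

\begin{remark}\label{ends}
It is enough to check \eqref{CD} for $0<t<1$. Indeed, the case $t=\frac12$ shows that the coefficients of $\gamma$ and $\gamma^-$ are finite for $\Pi$-a.e.\ $\gamma$. For such curves $\tau^{(0)}_{k,N'}=0$ and $\tau^{(1)}_{k,N'}=1$, so \eqref{CD} is an equality at $t=0$ and $t=1$.
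\end{remark}

\section{Stability}

\paragraph{\textbf{Measured Gromov-Hausdorff convergence.}}
We use the same notions of convergence as \cite[Section 6]{Ket15}.

\begin{definition}\label{mgh}
Compact metric measure spaces $(X_i,\de_i,\m_i)$ converge to a metric measure space $(X,\de,\m)$ in the \emph{measured Gromov-Hausdorff sense} if there are positive numbers $\epsilon_i\to0$ and Borel maps $f_i:X_i\to X$ with $\epsilon_i$-dense image such that
\begin{align*}
|\de_i(x,x')-\de(f_i(x),f_i(x'))|\leq\epsilon_i\ \text{ for }x,x'\in X_i,\qquad(f_i)_\star\m_i\to\m\ \text{ weakly.}
\end{align*}
For functions $k_i$ on $X_i$ and $k$ on $X$, the notation $\liminf k_i\geq k$ means that for every $\eta>0$ we have $k_i\geq k\circ f_i-\eta$ on $X_i$ for all large $i$.
\end{definition}

The limit $X$ is complete and totally bounded, hence compact. As usual, we place all spaces in the disjoint union $Z=X\sqcup\bigsqcup_iX_i$. We keep the given distance on each piece and set
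\begin{align*}
\de(x,y)&=\epsilon_i+\inf_{z\in X_i}\big[\de_i(x,z)+\de(f_i(z),y)\big]&&\text{for }x\in X_i,\ y\in X,\\
\de(x,x')&=\inf_{y\in X}\big[\de(x,y)+\de(x',y)\big]&&\text{for }x\in X_i,\ x'\in X_l,\ i\neq l.
\end{align*}
The bound on the distortion of $f_i$ makes $\de$ a metric, and
\begin{align}\label{close}
\de(x,f_i(x))=\epsilon_i\qquad\text{for all }x\in X_i.
\end{align}
A sequence in $Z$ either visits one piece infinitely often or approaches $X$, so $Z$ is compact. By \eqref{close} and the uniform continuity of test functions, $\m_i\to\m$ weakly on $Z$.

\medskip
\paragraph{\textbf{Passage to the limit.}}

\begin{theorem}[Ketterer]\label{stability}
Let $(X_i,\de_i,\m_i)$ be compact metric measure spaces satisfying $CD(k_i,N_i)$, with $k_i:X_i\to\R$ lower semi-continuous and $N_i\in[1,\infty)$. Suppose that they converge to $(X,\de,\m)$ in the measured Gromov-Hausdorff sense. If $k:X\to\R$ is lower semi-continuous, $N\in[1,\infty)$, and
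\begin{align*}
\liminf_{i\to\infty}k_i\geq k,\qquad\limsup_{i\to\infty}N_i\leq N,
\end{align*}
then $(X,\de,\m)$ satisfies $CD(k,N)$.
\end{theorem}

The uniform diameter bound listed in \cite{Ket15} follows from the convergence. If $\varrho$ is a probability density with respect to a measure $\mu$ on $Z$, we define its \emph{graph measure} by
\begin{align*}
\Gamma(\varrho,\mu)=(\mathrm{id},\varrho)_\star(\varrho\mu)\in\cP(Z\times[0,\infty]).
\end{align*}
Here $[0,\infty]$ has its usual compact topology.

\begin{lemma}\label{recovery}
For every probability density $\varrho$ with respect to $\m$ there are probability densities $\varrho_i$ with respect to $\m_i$ such that $\Gamma(\varrho_i,\m_i)\to\Gamma(\varrho,\m)$ weakly.
\end{lemma}

\begin{proof}
Choose continuous functions $g_n>0$ on $Z$ with $\int g_nd\m=1$ and $g_n\to\varrho$ in $L^1(\m)$ and $\m$-a.e. Put $g_{n,i}=g_n/\int g_nd\m_i$. For $\phi\in C(Z\times[0,\infty])$ we have
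\begin{align*}
\int\phi(\cdot,g_{n,i})\,g_{n,i}\,d\m_i\ \xrightarrow{\,i\to\infty\,}\ \int\phi(\cdot,g_n)\,g_n\,d\m\ \xrightarrow{\,n\to\infty\,}\ \int\phi(\cdot,\varrho)\,\varrho\,d\m.
\end{align*}
In the first limit the integrands are continuous and converge uniformly. The second follows from $g_n\to\varrho$ in $L^1(\m)$ and dominated convergence. Weak convergence is metrizable, so we can take $\varrho_i=g_{n(i),i}$ with $n(i)\to\infty$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
\textbf{1.} \emph{The limit plan.} Let $\nu_j=\varrho_j\m\in\cP(X)$ for $j=0,1$. Take densities $\varrho_{j,i}$ from Lemma \ref{recovery}. In particular $\nu_{j,i}:=\varrho_{j,i}\m_i\to\nu_j$. The condition $CD(k_i,N_i)$ provides a plan $\Pi_i$ and a geodesic $(\nu_{t,i})_t$ between $\nu_{0,i}$ and $\nu_{1,i}$. Let $\widehat\Pi_i$ be the image of $\Pi_i$ under
\begin{align*}
\gamma\mapsto\big(\gamma,\varrho_{0,i}(\gamma_0),\varrho_{1,i}(\gamma_1)\big)\in\Omega:=\cG(Z)\times[0,\infty]^2.
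\end{align*}
The spaces $\cP(\Omega)$ and $\cG(\cP(Z))$ are compact. So along a subsequence, which we fix for the rest of the proof, $\widehat\Pi_i\to\widehat\Pi$ and $(\nu_{t,i})_t$ converges to a geodesic $(\nu_t)_t$ from $\nu_0$ to $\nu_1$.

Let $\Pi$ be the first marginal of $\widehat\Pi$. Since $X_i$ lies within distance $\epsilon_i$ of $X$, the measures $\Pi$ and $\nu_t$ are concentrated on $\cG(X)$ and $X$ respectively. Moreover $(e_j)_\star\Pi=\nu_j$, and
\begin{align*}
\int|\dot\gamma|^2d\Pi=\lim_i\int|\dot\gamma|^2d\Pi_i=\lim_i\de_W(\nu_{0,i},\nu_{1,i})^2=\de_W(\nu_0,\nu_1)^2.
\end{align*}
Thus $\Pi$ is a dynamical optimal coupling.

\smallskip\noindent
\textbf{2.} \emph{The labels.} The continuous map $(\gamma,r_0,r_1)\mapsto(\gamma_j,r_j)$ sends $\widehat\Pi_i$ to $\Gamma(\varrho_{j,i},\m_i)$. Hence it sends $\widehat\Pi$ to $\Gamma(\varrho_j,\m)$, which is concentrated on the graph of $\varrho_j$. Therefore
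\begin{align}\label{labels}
r_0=\varrho_0(\gamma_0)\quad\text{and}\quad r_1=\varrho_1(\gamma_1)\qquad\widehat\Pi\text{-a.e.}
\end{align}

\smallskip\noindent
\textbf{3.} \emph{The inequality for $N'>N$.} Fix $t\in(0,1)$, $N'>N$ and $n\in\mathbb N$. Formula \eqref{yosida}, with the minimum taken over $y\in X$, defines $k_n$ as a Lipschitz function on all of $Z$. Put $h=k_n-\frac1n$. For large $i$ we have $N_i\leq N'$, and by \eqref{close}
\begin{align*}
k_i\geq k\circ f_i-\tfrac1{2n}\geq k_n-n\epsilon_i-\tfrac1{2n}\geq h\qquad\text{on }X_i.
\end{align*}
By Lemma \ref{coeff}(i) the function $F:\Omega\to[0,\infty]$,
\begin{align*}
F(\gamma,r_0,r_1)=\tau^{(1-t)}_{h,N'}(\gamma^-)\,r_0^{-\frac1{N'}}+\tau^{(t)}_{h,N'}(\gamma)\,r_1^{-\frac1{N'}},
\end{align*}
is lower semi-continuous, and for large $i$
\begin{align*}
\int Fd\widehat\Pi_i\leq-T^{(t)}_{k_i,N'}(\Pi_i|\m_i)\leq-S_{N'}(\nu_{t,i}|\m_i).
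\end{align*}
Now \eqref{labels}, the portmanteau theorem and Lemma \ref{entropy} give
\begin{align*}
-T^{(t)}_{h,N'}(\Pi|\m)=\int Fd\widehat\Pi\leq\liminf_i\int Fd\widehat\Pi_i\leq-S_{N'}(\nu_t|\m).
\end{align*}
Let $n\to\infty$. By Lemma \ref{coeff}(ii) and monotone convergence,
\begin{align}\label{limit}
-T^{(t)}_{k,N'}(\Pi|\m)\leq-S_{N'}(\nu_t|\m)\qquad\text{for all }t\in(0,1),\ N'>N.
\end{align}

\smallskip\noindent
\textbf{4.} \emph{The limits $N'\downarrow N$ and $N'\to\infty$.} In both limits we apply Fatou's lemma and Lemma \ref{coeff}(iii) to the left hand side of \eqref{limit}. The first limit gives \eqref{limit} for $N'=N$. The second gives
\begin{align*}
1=(1-t)+t\leq\int\varrho_t\,d\m,
\end{align*}
where $\varrho_t\m$ is the absolutely continuous part of the probability measure $\nu_t$. Hence $\nu_t=\varrho_t\m$. By Remark \ref{ends}, $\Pi$ and $(\nu_t)_t$ have all the properties required in Definition \ref{cd}.
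\end{proof}

\begin{remark}
Definition \ref{cd} does not require that $\nu_t=(e_t)_\star\Pi$. If this identity is added to the definition, the theorem and its proof stay the same, because $\nu_{t,i}=(e_t)_\star\Pi_i$ passes to the limit in step \textbf{1}.
\end{remark}

\begin{remark}
The assumption $\liminf k_i\geq k$ can be weakened. It suffices that $k(x)\leq\liminf_lk_{i_l}(x_l)$ whenever $i_l\to\infty$ and points $x_l\in X_{i_l}$ converge to $x\in X$ in $Z$. Indeed, the assumption is used only to get $k_i\geq h$ on $X_i$ for large $i$. If this failed, compactness of $Z$ would give such points with $k_{i_l}(x_l)<h(x_l)$, and then $k(x)\leq h(x)<k(x)$.
\end{remark}

{\small
\begin{thebibliography}{ANRV26}

\bibitem[AGS08]{AGS08}
L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, second ed., Birkh\"auser, Basel, 2008.

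\bibitem[ANRV26]{ANRV26}
L. Ambrosio, F. Nobili, F. Renzi and F. Vitillaro, \emph{Stability of local Riemannian Ricci curvature lower bounds}, arXiv:2607.27008.

\bibitem[BM23]{BM23}
M. Braun and R. J. McCann, \emph{Causal convergence conditions through variable timelike Ricci curvature bounds}, arXiv:2312.17158.

\bibitem[GMS15]{GMS15}
N. Gigli, A. Mondino and G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. \textbf{111} (2015), 1071--1129.

\bibitem[GTS16]{GTS16}
N. Garc\'ia Trillos and D. Slep\v{c}ev, \emph{Continuum limit of total variation on point clouds}, Arch. Ration. Mech. Anal. \textbf{220} (2016), 193--241.

\bibitem[Ket15]{Ket15}
C. Ketterer, \emph{On the geometry of metric measure spaces with variable curvature bounds}, arXiv:1506.03279 (2015).

\bibitem[LV07]{LV07}
J. Lott and C. Villani, \emph{Weak curvature conditions and functional inequalities}, J. Funct. Anal. \textbf{245} (2007), 311--333.

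\bibitem[LV09]{LV09}
J. Lott and C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. (2) \textbf{169} (2009), 903--991.

\bibitem[Stu06a]{Stu06a}
K.-T. Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. \textbf{196} (2006), 65--131.

\bibitem[Stu06b]{Stu06b}
K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006), 133--177.

\bibitem[Stu14]{Stu14}
K.-T. Sturm, \emph{Metric measure spaces with variable Ricci bounds and couplings of Brownian motions}, arXiv:1405.0459.

\bibitem[Vil09]{Vil09}
C. Villani, \emph{Optimal transport, old and new}, Grundlehren der mathematischen Wissenschaften, vol. 338, Springer, Berlin, 2009.

\end{thebibliography}
}

\end{document}
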